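\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Qbar}{\overline{\QQ}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ve}{\varepsilon}
\newcommand{\Nloc}{N_{\mathrm{loc}}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ord}{ord}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Fibrations with two multiple fibres]{A short proof of paucity for fibrations with two multiple fibres}
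\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Browning, Lyczak and Smeets have bounded the number of everywhere locally soluble fibres in a family over the projective line with multiple fibres at $0$ and $\infty$. We give a short proof of their theorem that needs no log geometry, resolution of singularities or orbifold covers. The same argument answers their question about the removal of a thin set.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Consider a dominant morphism $\pi:X\to\PP^1$ over $\QQ$, where $X$ is a smooth, proper, geometrically irreducible variety and the generic fibre is geometrically integral. Browning, Lyczak and Smeets \cite{BLS} call this a \emph{standard fibration}. We are interested in the counting function
$$
\Nloc(\pi,B)=\#\{x\in\PP^1(\QQ)\cap\pi(X(\mathbf{A}_\QQ)): H(x)\leq B\},
$$
where $H(x_0/x_1)=\max\{|x_0|,|x_1|\}$ for coprime integers $x_0,x_1$. Any other $\mathcal O(1)$-height differs from $H$ by a bounded factor and gives the same estimates. We always assume that $B\geq 2$, and implied constants may depend on $\pi$.

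Building on work of Serre \cite{Se90}, Loughran and Smeets \cite{LS} improved the trivial bound $O(B^2)$ by a power of $\log B$ that is determined by the non-split fibres. Colliot-Th\'el\`ene, Skorobogatov and Swinnerton-Dyer \cite{CSS} had found that multiple fibres can have a far stronger effect, which Campana \cite{Ca} measures by a divisor on the base. For $\alpha\in\PP^1(\Qbar)$, let $m_\alpha$ be the least multiplicity of an irreducible component of the geometric fibre $X_\alpha$. The divisor in question is
$$
\partial_\pi=\sum_{\alpha}\Big(1-\frac1{m_\alpha}\Big)[\alpha].
$$
The main upper bound in \cite{BLS} combines the two effects, and our aim is to prove it more simply.

\subsection{The upper bound}

Let $S_\alpha$ be the set of components of $X_\alpha$ of multiplicity $m_\alpha$. For a number field $N\supseteq\QQ(\alpha)$, let $\delta_{\alpha,N}$ be the proportion of elements of $\Gal(\Qbar/N)$ that fix some member of $S_\alpha$. Put $d=\gcd(m_0,m_\infty)$, and for $v\in\QQ^\times$ define $\theta_v:\PP^1\to\PP^1$ by $\theta_v(y)=y^d/v$. We set
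\begin{equation}\label{eq:Theta}
\Delta(\pi)=\sum_{\alpha}\big(1-\delta_{\alpha,\QQ(\alpha)}\big),
\qquad
\Theta_v(\pi)=\sum_{\beta}\big(1-\delta_{\theta_v(\beta),\QQ(\beta)}\big),
\end{equation}
where $\alpha$ and $\beta$ run over representatives of the Galois orbits in $\PP^1(\Qbar)$.

These are the exponents of \cite{BLS}. Indeed, above a closed point other than $0$ and $\infty$, cut out by a binary form $g$, the fields $\QQ(\beta)$ are the factors of $\QQ[y]/(g(y^d,v))$. The points $0$ and $\infty$ each contribute the single field $\QQ$. Note that $\Theta_v(\pi)$ depends only on $v$ modulo $d$th powers. It takes finitely many values, since its non-zero summands are bounded in number and have bounded denominators.

\begin{thm}[Browning--Lyczak--Smeets]\label{t:main}
Let $\pi:X\to\PP^1$ be a standard fibration such that $m_\alpha=1$ for all $\alpha\neq0,\infty$. Then
$$
\Nloc(\pi,B)\ll\frac{B^{2-\deg\partial_\pi}}{(\log B)^{\Theta(\pi)}},
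\qquad\text{where }\ \Theta(\pi)=\min_{v\in\QQ^\times/\QQ^{\times,d}}\Theta_v(\pi).
$$
\end{thm}

Here $2-\deg\partial_\pi=1/m_0+1/m_\infty$. This is \cite[Thm.~1.3]{BLS}. We allow $m_\infty=1$, in which case $\Theta(\pi)=\Delta(\pi)$, so that \cite[Thm.~1.2]{BLS} is included.

We keep the plan of \cite{BLS}, which is to extract large powers from the numerator and denominator of $x$ and then to sieve modulo squares of primes. Three things make the proof short.
\begin{enumerate}
\item The criterion for local solubility in \cite[\S5]{BLS} uses embedded resolution, Kato fans and a logarithmic Hensel lemma. An upper bound requires only a necessary condition, and we obtain this by taking the valuation of one identity.
\item We do not partition the points among twisted covers, as in \cite[\S\S4, 6]{BLS}. We just write $x=a_0t_0^{m_0}/(a_1t_1^{m_\infty})$ and sieve $(t_0,t_1)$. The local densities can be read off exactly, because $(t_0,t_1)\mapsto t_0^{m_0/d}t_1^{-m_\infty/d}$ is a surjective homomorphism on units modulo $p^2$.
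\item The exponent $\Theta_v(\pi)$ appears as the mean of a linear combination of permutation characters. Hence Dedekind zeta functions at real arguments can replace Chebotarev's theorem and the group theory of \cite[\S2]{BLS}.
\end{enumerate}
The proof quotes only Mertens' estimates and three textbook facts about number fields, which are stated in Section~\ref{s:primes}. The sieve bound is proved in full.

\subsection{Thin sets}

It is asked in \cite[\S1.3]{BLS} whether $\Theta(\pi)$ can be replaced by $\Delta(\pi)$ once a thin set has been discarded. A few extra lines show that it can.

\begin{cor}\label{c:thin}
In the setting of Theorem~\ref{t:main}, there is a thin set $W\subset\PP^1(\QQ)$ such that the points outside $W$ contribute $O(B^{2-\deg\partial_\pi}(\log B)^{-\Delta(\pi)})$ to $\Nloc(\pi,B)$.
\end{cor}

\subsection{Summary of the paper}

Section~\ref{s:primes} contains an estimate for sums over primes, and Section~\ref{s:local} contains the condition for local solubility. These are combined with a sieve in Section~\ref{s:sieve}, where Theorem~\ref{t:main} and Corollary~\ref{c:thin} are proved.

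\section{Fixed points of Frobenius}\label{s:primes}

Give $G=\Gal(\Qbar/\QQ)$ its Haar probability measure. For each prime $p$ we fix an embedding $\Qbar\subset\Qbar_p$, with valuation normalised by $\ord_p(p)=1$, and a Frobenius element $\sigma_p$ in the corresponding decomposition group. If $G$ acts continuously on a finite set $T$, we write $\chi_T(\sigma)$ for the number of fixed points of $\sigma$. We call $T$ \emph{unramified outside $q$} if the inertia groups at all $p\nmid q$ act trivially.

Let $F$ be a number field of degree at most $n$ and absolute discriminant $d_F$. With the usual gamma factors, put
$$
\xi_F(s)=s(s-1)d_F^{s/2}\,\Gamma_{\mathbb R}(s)^{r_1}\Gamma_{\mathbb C}(s)^{r_2}\zeta_F(s).
$$
We recall the following classical facts.
\begin{enumerate}
\item[(a)] Hecke's integral formula \cite[Ch.~XIII]{La} has the shape
$$
\xi_F(s)=\xi_F(1)+s(s-1)\int_1^\infty(u^s+u^{1-s})\psi_F(u)\frac{du}{u},
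$$
with $\psi_F\geq0$. In particular $\xi_F$ is increasing on $[1,\infty)$.
\item[(b)] By the Brauer--Siegel theorem for bounded degree \cite[Ch.~XVI]{La}, the residue of $\zeta_F$ at $s=1$ is $\gg_{n,\eta}d_F^{-\eta}$, for any $\eta>0$.
\item[(c)] If $F$ is unramified at all $p\nmid q$, then $d_F\leq(n!\,q)^n$, by Hensel's bound for the different \cite[Ch.~III, \S6]{Se79}.
\end{enumerate}

The next result is a uniform version of Kronecker's theorem on the mean number of roots of a polynomial modulo $p$. It uses (a) as in the standard proof of (b).

\begin{lemma}\label{l:primes}
Let $n,q\in\NN$ and $\ve>0$. Let $T$ be a $G$-set with at most $n$ elements that is unramified outside $q$. Then, for $z\geq2$, we have
$$
\Bigg|\sum_{p\leq z,\ p\nmid q}\frac{\chi_T(\sigma_p)}{p}-\Big(\int_G\chi_T\Big)\log\log z\Bigg|\leq\ve\log q+O_{n,\ve}(1).
$$
\end{lemma}

\begin{proof}
It suffices to obtain the bound $O_n(\eta\log q)+O_{n,\eta}(1)$ for every $\eta\in(0,1]$. Splitting $T$ into orbits, we may assume that $T$ is the set of embeddings into $\Qbar$ of a field $F$ as above. Then $\int_G\chi_T=1$, by Burnside's lemma. Put $s=1+1/\log z$. We may assume that $s\leq1+\eta$, since otherwise $z\ll_\eta1$.

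Let $b_p\leq n$ be the number of prime ideals of norm $p$ in $F$, so that $b_p=\chi_T(\sigma_p)$ for $p\nmid q$. By Mertens' estimates, both $\sum_{p\leq z}(p^{-1}-p^{-s})$ and $\sum_{p>z}p^{-s}$ are $O(1)$. The Euler product therefore gives
$$
\sum_{p\leq z}\frac{b_p}{p}=\log\zeta_F(s)+O_n(1)=\log\log z+\log\big((s-1)\zeta_F(s)\big)+O_n(1).
$$
The primes dividing $q$ may be dropped from the sum, as $\sum_{p\mid q}1/p\leq\eta\log q+O_\eta(1)$. Finally, (a), (b) and the inequality $\zeta_F(1+\eta)\leq\zeta(1+\eta)^n$ yield
$$
d_F^{1/2-\eta}\ll_{n,\eta}\xi_F(1)\leq\xi_F(s)\leq\xi_F(1+\eta)\ll_{n,\eta}d_F^{(1+\eta)/2}.
$$
Dividing by $d_F^{s/2}$, we find that $|\log((s-1)\zeta_F(s))|\leq2\eta\log d_F+O_{n,\eta}(1)$. This is acceptable, by (c).
\end{proof}

\begin{rem}
Uniformity in $q$ is needed because infinitely many $v$ occur. At the corresponding point in the arXiv version of \cite[Lemma~6.6]{BLS}, the prime ideal theorem is used with an error term depending only on the number of prime factors of $v$. That is too strong: if $v$ is a prime that is a non-residue modulo every odd $p\leq z$, then $y^2-v$ has no root modulo any such $p$. Lemma~\ref{l:primes} is a substitute, and this is our only reason for invoking (b). We make no claim that the implied constants are effective.
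\end{rem}

\section{A local solubility condition}\label{s:local}

Let $\Sigma\subset\PP^1(\Qbar)$ consist of $0$, $\infty$ and the points $\alpha$ for which $X_\alpha$ is not integral. This set is $G$-stable, and it is finite because the generic fibre is geometrically integral. Fix a finite Galois extension $K/\QQ$ over which all $\alpha\in\Sigma$ and all components of their fibres are defined. Put $u_\alpha(x)=x-\alpha$ for $\alpha\neq\infty$, and $u_\infty(x)=1/x$.

The following lemma takes the place of \cite[Cor.~5.6]{BLS}. The inequality goes back to Campana \cite{Ca}, and the case $m_\alpha=1$ is a form of the sparsity theorem of Loughran and Smeets \cite[Thm.~2.8]{LS}. The proof is the familiar computation of the intersection number of a section with a fibre.

\begin{lemma}\label{l:local}
There is a finite set $S$ of primes, containing those that ramify in $K$, with the following property. Let $p\notin S$, let $\alpha\in\Sigma$ be fixed by $\sigma_p$, and let $x\in\pi(X(\QQ_p))$ satisfy $0<\ord_pu_\alpha(x)<\infty$. Then $\ord_pu_\alpha(x)\geq m_\alpha$. If equality holds, then $\sigma_p$ fixes an element of $S_\alpha$.
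\end{lemma}

\begin{proof}
Write $\ZZ_S$ and $\fo$ for the rings of $S$-integers of $\QQ$ and $K$. Take $S$ so large that it contains the ramified primes, that $\Sigma\setminus\{\infty\}\subset\fo$, and that $\pi$ extends to a morphism $\mathcal X\to\PP^1_{\ZZ_S}$ with $\mathcal X$ smooth and proper over $\ZZ_S$. Then $\mathcal X_\fo$ is regular, so the closure $\mathcal Z\subset\mathcal X_\fo$ of any component $Z$ of $X_\alpha$ is an effective Cartier divisor. Let $m_Z$ be the multiplicity of $Z$. The pullback of the section $\alpha\in\PP^1(\fo)$ agrees with $\sum_Zm_Z\mathcal Z$ on $X_K$, so the two divisors differ only above finitely many primes. We add these primes to $S$, for each $\alpha\in\Sigma$.

Now let $x=\pi(P)$ with $P\in X(\QQ_p)=\mathcal X(\ZZ_p)$. Let $\fp$ be the prime of $\fo$ given by $\ord_p$, with completion $\fo_\fp$. View $P$ as an $\fo_\fp$-point of $\mathcal X_\fo$, and let $\overline P$ be the closed point to which it specialises. This is the unique point lying above both $\fp$ and the $\FF_p$-point $P\bmod p$ of $\mathcal X$. Since $\sigma_p$ fixes $\fp$, it fixes $\overline P$.

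As $\ord_pu_\alpha(x)>0$, the function $u_\alpha$ is a local equation for the section $\alpha$ at $\pi(\overline P)$. Hence $u_\alpha\circ\pi$ is a unit times $\prod_Zf_Z^{m_Z}$ in the local ring at $\overline P$, where $f_Z$ is a local equation for $\mathcal Z$. Evaluating at $P$ gives
$$
\ord_pu_\alpha(x)=\sum_Zm_Z\ord_pf_Z(P).
$$
Since $\fp$ is unramified, each $\ord_pf_Z(P)$ is a non-negative integer, and it is positive exactly when $\overline P\in\mathcal Z$. The sum is positive, and so it is at least $m_\alpha$. If it equals $m_\alpha$, then $\overline P$ lies on exactly one $\mathcal Z$, and this one has $m_Z=m_\alpha$. But $\sigma_p$ fixes $\overline P$ and permutes the components of $X_\alpha$, so it fixes $Z$.
\end{proof}

\section{Counting fibres via Selberg's sieve}\label{s:sieve}

From now on $\pi$ is as in Theorem~\ref{t:main}. Put $\kappa=d\,\#\Sigma$. We enlarge $S$ so that it contains all primes $p\leq2\kappa$, and so that differences of distinct elements of $\Sigma\setminus\{\infty\}$ are $S$-units. For non-zero integers $a_0,a_1$, let
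$$
v=\frac{a_1}{a_0},\qquad R_0=\Big(\frac{B}{|a_0|}\Big)^{1/m_0},\qquad R_1=\Big(\frac{B}{|a_1|}\Big)^{1/m_\infty}.
$$
Let $M_{a_0,a_1}(B)$ be the number of pairs of positive integers $t_0\leq R_0$, $t_1\leq R_1$ for which
\begin{equation}\label{eq:x}
x=\frac{a_0t_0^{m_0}}{a_1t_1^{m_\infty}}
\end{equation}
belongs to $\pi(X(\QQ_p))$ for all $p\notin S$. Both of our results follow from the next bound.

\begin{prop}\label{p:main}
For any $\ve>0$, we have
$$
M_{a_0,a_1}(B)\ll_\ve\frac{|a_0a_1|^\ve R_0R_1}{(\log B)^{\Theta_v(\pi)}}.
$$
\end{prop}

We make the deductions first and prove the proposition afterwards.

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $\mathcal A_m$ be the set of non-zero integers $a$ such that $p^{m+1}\mid a$ whenever $p\mid a$ and $p\notin S$. The series $\sum_{a\in\mathcal A_m}|a|^{-\lambda}$ converges for $\lambda>1/(m+1)$, since its Euler factors at $p\notin S$ are $1+O_\lambda(p^{-(m+1)\lambda})$.

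Let $x=x_0/x_1\neq0,\infty$ be a fraction in lowest terms that is counted by $\Nloc(\pi,B)$. By Lemma~\ref{l:local}, any prime $p\notin S$ dividing $x_0$ has $\ord_px_0\geq m_0$. If $t_0$ is the product of those with $\ord_px_0=m_0$, then $x_0=a_0t_0^{m_0}$ with $a_0\in\mathcal A_{m_0}$. Likewise $x_1=a_1t_1^{m_\infty}$ with $a_1\in\mathcal A_{m_\infty}$. Proposition~\ref{p:main} now gives
\begin{equation}\label{eq:sum}
\Nloc(\pi,B)\ll_\ve 1+B^{\frac1{m_0}+\frac1{m_\infty}}\sum_{a_0\in\mathcal A_{m_0}}\ \sum_{a_1\in\mathcal A_{m_\infty}}\frac{|a_0|^{\ve-1/m_0}|a_1|^{\ve-1/m_\infty}}{(\log B)^{\Theta_{a_1/a_0}(\pi)}}.
\end{equation}
We replace each exponent of $\log B$ by $\Theta(\pi)$. The remaining sums converge when $\ve$ is small enough.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:thin}]
Let $W$ be the set of $x\in\QQ^\times$ such that $y^d-\alpha/x$ is reducible in $K[y]$ for some $\alpha\in\Sigma\setminus\{0,\infty\}$. These polynomials are irreducible when $x$ is an indeterminate. Hence their reducible specialisations form a thin set over $K$, whose intersection with $\PP^1(\QQ)$ is thin over $\QQ$ \cite[\S\S3.2, 3.3]{Se08}. Thus $W$ is thin.

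Suppose that the point \eqref{eq:x} lies outside $W$. Since $vx$ is a $d$th power, each $y^d-v\alpha$ is irreducible over $K$. Thus $\Gal(\Qbar/K)$ is transitive on $\theta_v^{-1}(\alpha)$ for every $\alpha\in\Sigma$. It follows that just one $G$-orbit of points $\beta$ lies above the orbit of $\alpha$, and that the stabilisers of $\beta$ and $\theta_v(\beta)$ have the same image in $\Gal(K/\QQ)$. Therefore $\Theta_v(\pi)=\Delta(\pi)$, and only terms with this exponent are needed in \eqref{eq:sum}.
\end{proof}

\subsection{Selberg's sieve}

The following lemma is a standard form of Selberg's upper bound sieve (see \cite[Ch.~7]{FI}). We include the proof.

\begin{lemma}\label{l:sieve}
For each prime $p$, let $\Omega_p\subset\ZZ^2$ be a union of residue classes modulo $p^2$, of density $\omega_p\leq\min\{1/2,\kappa/p\}$. Suppose that $R_0,R_1\geq R\geq2$, and let $M$ be the number of integer points in $[1,R_0]\times[1,R_1]$ that lie in no $\Omega_p$. Then
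$$
M\ll_\kappa R_0R_1\exp\Big(-\sum_{p\leq R}\omega_p\Big).
$$
\end{lemma}

\begin{proof}
Put $Q=R^{1/6}$ and $z=R^c$, where $c>0$ is small in terms of $\kappa$. Let $h_p=\omega_p/(1-\omega_p)\leq1$, and let $\phi_p:\ZZ^2\to[-1,1]$ equal $-1$ on $\Omega_p$ and $h_p$ elsewhere. Then $\phi_p$ has mean $0$ and mean square $h_p$. Let $k,l$ denote square-free products of primes $p\leq z$, and put
$$
\phi_k=\prod_{p\mid k}\phi_p,\qquad h_k=\prod_{p\mid k}h_p,\qquad L=\sum_{k\leq Q}h_k\geq1.
$$
By the Chinese remainder theorem, $\phi_k\phi_l$ has mean $h_k$ if $k=l$, and mean $0$ otherwise. If $k,l\leq Q$, then it is periodic modulo $(kl)^2\leq Q^4$, so its sum over the box is $R_0R_1$ times its mean, up to an error $O(R_0R_1Q^4/R)$. Now $\sum_{k\leq Q}\phi_k$ equals $L$ at each point counted by $M$. Summing its square over the box, we obtain
$$
ML^2\leq R_0R_1\big(L+O(Q^6/R)\big)\ll R_0R_1L.
$$

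To bound $L$ from below, form a random integer by including each prime $p\leq z$ as a factor independently with probability $\omega_p$. It equals $k$ with probability $Vh_k$, where $V=\prod_{p\leq z}(1-\omega_p)$. Its logarithm has expectation $\sum_{p\leq z}\omega_p\log p\ll\kappa\log z$, which is at most $\frac12\log Q$ for suitable $c$. Markov's inequality gives $VL\geq1/2$, whence
$$
M\ll R_0R_1V\leq R_0R_1\exp\Big(-\sum_{p\leq z}\omega_p\Big).
$$
The lemma follows, since $\sum_{z<p\leq R}\omega_p\ll_\kappa1$.
\end{proof}

\subsection{The local densities}

Fix $a_0,a_1$ and put $q=|a_0a_1|\prod_{p\in S}p$. The $G$-set $Y=\theta_v^{-1}(\Sigma)$ has at most $\kappa$ elements, namely $0$, $\infty$ and the roots of
$$
\prod_{\alpha\in\Sigma\setminus\{0,\infty\}}(y^d-v\alpha)\in\QQ[y].
$$
For $p\nmid q$, our choice of $S$ ensures that this polynomial is $p$-integral and that its roots are distinct and non-zero modulo $p$. Hence $Y$ is unramified outside $q$, and any root fixed by $\sigma_p$ lies in $\ZZ_p^\times$. For $\sigma\in G$, we define
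$$
\varrho(\sigma)=\#\{\beta\in Y:\ \text{$\sigma$ fixes $\beta$ but no element of $S_{\theta_v(\beta)}$}\}\leq\kappa.
$$

\begin{lemma}\label{l:omega}
For each $p\nmid q$ there is a union $\Omega_p\subset\ZZ^2$ of residue classes modulo $p^2$, which contains no pair counted by $M_{a_0,a_1}(B)$ and has density
$$
\omega_p=\frac{\varrho(\sigma_p)}{p}\Big(1-\frac1p\Big)^2.
$$
\end{lemma}

\begin{proof}
The point \eqref{eq:x} is $x=\theta_v(y)$, where $y=t_0^{m_0/d}t_1^{-m_\infty/d}$. To each $\beta$ counted by $\varrho(\sigma_p)$ we attach the set of $(t_0,t_1)$ such that
$$
\begin{cases}
\ord_pt_0=1\text{ and }p\nmid t_1, &\text{if }\beta=0,\\
\ord_pt_1=1\text{ and }p\nmid t_0, &\text{if }\beta=\infty,\\
\ord_p(y-\beta)=1\text{ and }p\nmid t_0t_1, &\text{otherwise}.
\end{cases}
$$
Let $\Omega_p$ be the union of these sets. They are disjoint, since the points $\beta$ are distinct modulo $p$.

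Each set has density $p^{-1}(1-1/p)^2$. This is clear in the first two cases. In the third, the exponents $m_0/d$ and $m_\infty/d$ are coprime, so $(t_0,t_1)\mapsto y$ is a surjective homomorphism from $((\ZZ/p^2\ZZ)^\times)^2$ to $(\ZZ/p^2\ZZ)^\times$. Its fibres all have the same size, and a proportion $1/p$ of the units $y$ satisfy $\ord_p(y-\beta)=1$.

Put $\alpha=\theta_v(\beta)$. On the set attached to $\beta$ we have $\ord_pu_\alpha(x)=m_\alpha$. Again this is clear in the first two cases. In the third, $x-\alpha=(y^d-\beta^d)/v$ has valuation $1=m_\alpha$, because $v$ and $d\beta^{d-1}$ are $p$-adic units. Since $\sigma_p$ fixes $\alpha$ but no element of $S_\alpha$, Lemma~\ref{l:local} shows that $x\notin\pi(X(\QQ_p))$.
\end{proof}

Next we average these densities over $p$.

\begin{lemma}\label{l:mean}
For any $\ve>0$ and $z\geq2$, we have
$$
\sum_{p\leq z,\ p\nmid q}\omega_p\geq\Theta_v(\pi)\log\log z-\ve\log q-O_\ve(1).
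$$
\end{lemma}

\begin{proof}
A point $\beta\in Y$ is counted by $\varrho(\sigma)$ for a set of $\sigma$ of measure
$$
\frac{1-\delta_{\theta_v(\beta),\QQ(\beta)}}{[\QQ(\beta):\QQ]}.
$$
Its orbit has $[\QQ(\beta):\QQ]$ elements, and points outside $Y$ contribute nothing to $\Theta_v(\pi)$ in \eqref{eq:Theta}. Hence $\int_G\varrho=\Theta_v(\pi)$.

Let $r=\max_{\alpha\in\Sigma}\#S_\alpha$ and write $\prod_{j=1}^r(1-w/j)=\sum_{k=0}^rc_kw^k$. This polynomial is $1$ at $w=0$ and vanishes at $w=1,\dots,r$. Substitute for $w$ the number of elements of $S_{\theta_v(\beta)}$ fixed by $\sigma$, and sum over the $\beta\in Y$ fixed by $\sigma$. This gives $\varrho=\sum_{k=0}^rc_k\chi_{T_k}$, where
$$
T_k=\{(\beta,Z_1,\dots,Z_k):\ \beta\in Y,\ Z_1,\dots,Z_k\in S_{\theta_v(\beta)}\}.
$$
Each $T_k$ has at most $\kappa r^r$ elements and is unramified outside $q$, because $Y$ and $K$ are. The $c_k$ depend only on $\pi$. Since $\omega_p=\varrho(\sigma_p)/p+O(p^{-2})$, the result follows on applying Lemma~\ref{l:primes} to each $T_k$, with $\ve/\sum_k|c_k|$ in place of $\ve$.
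\end{proof}

\subsection{Proof of Proposition~\ref{p:main}}

We have $\Theta_v(\pi)\leq\kappa$. Thus the trivial bound $M_{a_0,a_1}(B)\leq R_0R_1$ suffices if $|a_0a_1|>B^{1/2}$ or if $B$ is bounded. Otherwise $R_0,R_1\geq R\geq2$, with $R=B^{1/(2m_0m_\infty)}$. We apply Lemma~\ref{l:sieve} to the sets of Lemma~\ref{l:omega}, taking $\Omega_p=\emptyset$ for $p\mid q$. By Lemma~\ref{l:mean}, this gives
$$
M_{a_0,a_1}(B)\ll_\ve\frac{q^\ve R_0R_1}{(\log R)^{\Theta_v(\pi)}}.
$$
Since $q\ll|a_0a_1|$ and $\log R\gg\log B$, the proof is complete. \qed

\end{document}
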